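# Strong Converse Exponents for Quantum Channel Interconversion in Diamond Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conversion of one quantum channel into another at rates above capacity, with the error measured in diamond distance. For every pair of finite-dimensional channels, we prove that the strong converse exponent exists and is the same under entanglement assistance, non-signaling assistance and quantum feedback. It is the infimum of an explicit sequence of polynomial-size semidefinite programs. For an arbitrary resource channel, we evaluate it in single-letter form for two families of targets. For classical-quantum and irreducibly covariant targets it is an optimization over $\alpha$-$z$ Rényi information. For a family that includes amplitude damping it is given by a discounted Bellman equation. The proofs rest on one entanglement-assisted protocol that dominates all symmetrized protocols in the completely positive order, up to a subexponential factor.

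## 1 Introduction

Channel interconversion is the task of reproducing one noisy channel by means of another. It contains channel coding, where the target is noiseless, and channel simulation, where the resource is noiseless. With free entanglement, $n$ uses of a quantum channel $\mathcal N$ can be turned into $rn$ uses of a channel $\mathcal T$ whenever $r$ is below the ratio of their entanglement-assisted capacities [1–3]. Above this ratio the error tends to one, at a speed measured by the strong converse exponent.

Oufkir, Cao, Cheng and Berta [4] computed this exponent for the simulation of classical channels in worst-case total variation distance, and asked for the exponents of interconversion. The strong converse exponent for classical interconversion was then found in [5]. For quantum targets, the worst-case total variation distance becomes the diamond distance. To our knowledge, no exact strong converse exponent was known in this distance beyond classical and noiseless targets, even for a noiseless resource.

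In this paper, we characterize that exponent. Let $\epsilon_n^{\rm EA}$ and $\epsilon_n^{\rm NS}$ be the least errors in converting $\mathcal N^{\otimes n}$ into $\mathcal T^{\otimes\lceil rn\rceil}$ with entanglement and non-signaling assistance. For **all** $\mathcal N$, $\mathcal T$ and $r>0$, we prove (Theorem 7)
$$
E_\diamond:=\lim_{n\to\infty}-\frac1n\log(1-\epsilon_n^{\rm EA})=\lim_{n\to\infty}-\frac1n\log(1-\epsilon_n^{\rm NS})=\inf_{n\ge1}\frac{c_0\log(n+1)-\log\Delta_n}{n}.\tag{1}
$$
Here $c_0$ is a constant, and $\Delta_n$ is a semidefinite program with polynomially many variables. It depends on $\mathcal N$ only through the sandwiched Rényi informations $I_\beta(\mathcal N)$.

Formula (1) is multi-letter. We reduce it to a single letter for every $\mathcal N$ in two cases. If $\mathcal T$ is classical-quantum or irreducibly covariant, then (Theorem 11)
$$
E_\diamond=\sup_{0<\alpha<1<z}\ \frac{1-\alpha}{z}\Big(r\,I_{\alpha,z}(\mathcal T)-I_{\frac{z-\alpha}{z-1}}(\mathcal N)\Big),\tag{2}
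$$
where $I_{\alpha,z}$ is an $\alpha$-$z$ Rényi information. If $\mathcal T$ has a multiplicity-free symmetry, as amplitude damping does, then (Theorem 12)
$$
E_\diamond=r\max_P v(P),\tag{3}
$$
where $v$ is the unique continuous solution of a Bellman equation on a probability simplex. The same tools give the exponent $E_F$ of the worst-case fidelity for all channels (Theorem 13):
$$
E_F=\sup_{0<\theta<1}\theta\Big(r\,I_{\frac1{1+\theta}}(\mathcal T)-I_{\frac1{1-\theta}}(\mathcal N)\Big),\qquad \tfrac12E_F\le E_\diamond\le E_F.\tag{4}
$$

We first show that a single operator $K$ describes the optimal protocol, whatever the target. What remains is to distinguish the target from $K$. The difficulty is that a distinguisher may superpose inputs of different types with exponentially small amplitudes, so the input cannot be analyzed one type at a time. We control all such inputs with one operator, obtained as a fixed point, whose defining inequalities pass to tensor powers.

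Section 2 constructs $K$. Sections 3 to 6 prove (1) to (4), in that order, and Section 7 concludes.

### 1.1 Related Works

The closest work is [5]. It covers classical channels in total variation distance and classical-quantum channels in purified distance. Both results are special cases of (2) and (4), and our Hölder-type converses follow its approach. Li and Xu [6] proved the additivity of $I_\alpha$ for $\alpha\in[\frac12,1)$ and conjectured that it governs quantum channel simulation, as in (4) with a noiseless resource. For a noiseless target, the exponent is due to Gupta and Wilde [7] and Li and Yao [8]. We use their result.

Other exact strong converse exponents concern a fixed input state: state merging in purified distance [9], and convex splitting and decoupling in trace distance [10]. Error exponents for quantum channel simulation are studied in [11], and second-order rates for non-signaling interconversion in [12]. The Petz channel information is superadditive [13], which suggests that the formula of [4] does not carry over to all quantum channels.

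Oufkir, Fawzi and Berta [14] round non-signaling simulations to entanglement-assisted ones, multiplicatively for classical-quantum channels and additively in general. Our Lemma 4 is a multiplicative rounding for general channels, built on port-based protocols [15, 16]. The dimension operators below are the universal symmetric states of [17, 18] in another form, and Schur–Weyl duality already enters channel simulation in [2]. The history-dependent tilting in Lemma 10 is an idea familiar from feedback problems [19].

### 1.2 Notations

- Logarithms are natural, systems are finite-dimensional, and $\|\cdot\|_p$ is the Schatten (quasi-)norm. Tensor factors $\mathbb 1$ are often omitted.
- The target $\mathcal T:S\to Z$ has unnormalized Choi operator $J$. For $\rho\ge0$ on $S$, we write $\psi_\rho=\rho^{1/2}J\rho^{1/2}$. For states $\rho$, these are the outputs of $\mathcal T$ on purified inputs.
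- $D_\beta$ is the sandwiched Rényi divergence. For $\beta=1/(1-\theta)$ with $\theta\in(-1,1)$,
$$
e^{\theta D_\beta(\psi_\rho\|\rho\otimes\sigma)}=\big\|J^{1/2}(\rho^{1-\theta}\otimes\sigma^{-\theta})J^{1/2}\big\|_\beta.\tag{5}
$$
- $I_\beta(\mathcal T)=\max_\rho\min_\sigma D_\beta(\psi_\rho\|\rho\otimes\sigma)$. For $\beta\ge\frac12$, the maximum and minimum commute, and $I_\beta$ is additive [6, 7, 20]. The minimum over $\sigma$ is also additive on product states [21].
- For $A,B\ge0$ with spectral decompositions $\sum_a aE_a$ and $\sum_b bF_b$, put
$$
\operatorname{tr}[A\wedge B]=\min_{0\le\Lambda\le\mathbb 1}\operatorname{tr}[(\mathbb 1-\Lambda)A+\Lambda B],\qquad \nu(A,B)=\sum_{a,b}\min\{a,b\}\operatorname{tr}[E_aF_b].
$$
If $A$ and $B$ each have at most $g$ distinct eigenvalues, then by Nussbaum and Szkoła [22] and Li [23, Theorem 2],
$$
\tfrac12\nu(A,B)\le\operatorname{tr}[A\wedge B]\le10g^2\,\nu(A,B).\tag{6}
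$$

## 2 Channel Interconversion and a Universal Simulator

We consider two classes of protocols.

- In an **entanglement-assisted (EA)** protocol, the parties share an arbitrary state. Alice encodes into the input of $\mathcal N^{\otimes n}$, and Bob decodes.
- A **non-signaling (NS)** protocol is any circuit calling $\mathcal N$ $n$ times that becomes a replacer channel whenever $\mathcal N$ is a replacer channel. (A replacer discards its input and prepares a fixed state.) This class contains the usual non-signaling superchannels, and also adaptive protocols with free quantum feedback.

For $K\ge0$ on $SZ$, define
$$
\Delta(J,K)=\min_\rho\operatorname{tr}\big[\psi_\rho\wedge\rho^{1/2}K\rho^{1/2}\big]=\min_\rho\ \min_{0\le\Lambda\le\rho\otimes\mathbb 1}\operatorname{tr}[(\rho\otimes\mathbb 1-\Lambda)J+\Lambda K],
$$
where $\rho$ ranges over states. If $K$ is the Choi operator of a channel $\mathcal T'$, then $1-\Delta(J,K)=\frac12\|\mathcal T-\mathcal T'\|_\diamond$. This is the error of the protocol.

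The second expression shows that $\Delta$ is monotone and concave in $K$, and that the inner minimum is convex in $\rho$. Multiplying $K$ by $\lambda$ changes $\Delta$ by a factor between $1$ and $\lambda$.

Put $c(\theta)=\theta I_{1/(1-\theta)}(\mathcal N)$, extended continuously to $[0,1]$. This function is convex (Appendix C). Define
$$
E_{\mathcal N}(R)=\max_{\theta\in[0,1]}\{\theta R-c(\theta)\},\qquad f_n(x)=e^{-nE_{\mathcal N}(x/n)}=\min_{\theta\in[0,1]}e^{nc(\theta)-\theta x}.
$$
We use two known facts about the resource.

**(F1)** Let an NS protocol with $n$ calls have outputs $\psi'_\rho$, and let $\beta>1$. Then $D_\beta(\psi'_\rho\|\rho\otimes\sigma)\le nI_\beta(\mathcal N)$ for all $\rho$. Here $\sigma$ is the output of the protocol when it is run on the replacer attaining $I_\beta(\mathcal N)$. This is the bound for adaptive discrimination against a replacer [20, 24].

**(F2)** The best EA codes of rate $R>0$ for $\mathcal N$ succeed with probability $e^{-nE_{\mathcal N}(R)+o(n)}$ [7, 8].

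The optimal success probability is non-increasing in the code size, and $E_{\mathcal N}$ is $1$-Lipschitz. Applying (F2) on a finite grid of rates therefore shows that $\lceil e^x\rceil$ messages can be sent with success probability at least $e^{-o(n)}f_n(x)$, uniformly in $0\le x\le Cn$. A shared random cyclic shift makes this probability the same for every message.

Both facts also hold for a noiseless link with $\lfloor e^{nR}\rfloor$ messages, with $I_\beta=R$. Our results thus include channel simulation at any rate $R$.

Now let a compact group $\mathbb G$ act unitarily on the input and output. On the input factor of Choi operators we use the conjugate action, so that $\mathcal T$ is covariant exactly when $J$ is invariant. Let $\mathsf d_S,\mathsf d_Z,\mathsf d_{SZ}$ act on each irreducible subspace of $S$, $Z$, $SZ$ as multiplication by its dimension. Let $g=\operatorname{tr}\mathsf d_{SZ}^{-1}$ be the number of irreducible summands of $SZ$. It also bounds the numbers of summands of $S$ and $Z$.

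**Lemma 1.** *Let $X\ge0$ be an invariant operator on $S$, $Z$ or $SZ$, with corresponding dimension operator $\mathsf d$. Then $X$ commutes with $\mathsf d$ and has at most $g$ distinct eigenvalues. For $0<p<\infty$,*
$$
\|X\|_\infty\le\operatorname{tr}[\mathsf d^{-1}X]\le g\|X\|_\infty,\qquad \|\mathsf d^{1/p}X\|_\infty\le\|X\|_p\le g^{1/p}\|\mathsf d^{1/p}X\|_\infty.
$$
*In particular, every invariant state is at most $\mathsf d^{-1}$.*

*Proof.* Split each eigenspace of $X$ into irreducible subspaces. Then $X=\sum_ix_i\Pi_i$ and $\mathsf d=\sum_i(\operatorname{tr}\Pi_i)\Pi_i$, with at most $g$ terms. Each inequality compares a sum with its largest term. ∎

The three dimension operators commute with each other and with every invariant $\rho$ on $S$. Define
$$
U=\mathsf d_S\mathsf d_{SZ}^{-1},\qquad \mathsf i=\log(\mathsf d_S\mathsf d_Z\mathsf d_{SZ}^{-1}),\qquad K=U f_n(\mathsf i).\tag{7}
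$$
We have $0\le\mathsf i\le\log(|S||Z|)$ and $Ue^{-\mathsf i}=\mathsf d_Z^{-1}$. Lemma 1, applied to $\operatorname{tr}_Z\mathsf d_{SZ}^{-1}$, gives $\operatorname{tr}_ZU\le g\mathbb 1$.

If $J$ is invariant, convexity lets us restrict the minimum in $\Delta(J,K)$ to invariant $\rho$. For these, $\rho^{1/2}K\rho^{1/2}=\rho K$.

### 2.1 Converse for the Universal Simulator

**Proposition 2.** *The Choi operator $\bar J$ of any NS protocol with $n$ calls, averaged over $\mathbb G$, satisfies $\bar J\le g^2K$.*

*Proof.* The averaged protocol is again NS, and its state $\sigma$ in (F1) is invariant. Hence $\sigma^{-\theta}\ge\mathsf d_Z^\theta$ on the support of $\sigma$, which contains all outputs. Fix $\theta\in(0,1)$ and $\beta=1/(1-\theta)$, and take $\rho\propto\mathsf d_S^{-1}$. By (F1), (5) and Lemma 1,
$$
e^{nc(\theta)}\ge g^{\theta-1}\big\|\bar J^{1/2}(\mathsf d_S^{\theta-1}\otimes\mathsf d_Z^\theta)\bar J^{1/2}\big\|_\beta\ge g^{-1}\big\|\bar J^{1/2}U^{-1}e^{\theta\mathsf i}\bar J^{1/2}\big\|_\infty.\tag{8}
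$$
The last step uses that $\mathsf d_{SZ}$ commutes with $\bar J$ and that $U^{-1}e^{\theta\mathsf i}=\mathsf d_{SZ}^{1-\theta}\mathsf d_S^{\theta-1}\mathsf d_Z^\theta$.

Thus $\bar J\le g\,e^{nc(\theta)}Ue^{-\theta\mathsf i}$, for all $\theta\in[0,1]$ by continuity. Compress this inequality to each eigenspace of $\mathsf i$ and choose the best $\theta$ there. There are at most $g$ eigenspaces, so the pinching inequality finishes the proof. ∎

### 2.2 Achievability for the Universal Simulator

**Proposition 3.** *If $\log(|S||Z|)\le Cn$, there is an EA protocol with $n$ calls whose Choi operator is at least $e^{-o(n)}g^{-1}K$. The term $o(n)$ depends only on $\mathcal N$ and $C$.*

The proof uses the following rounding lemma, which is proved in Appendix A.

**Lemma 4.** *Suppose that $0\le\tilde J\le M\,\mathbb 1\otimes\sigma$ for an integer $M$ and a full-rank state $\sigma$, and that $\operatorname{tr}_Z\tilde J\le\mathbb 1$. Let $\ell\ge1$ be an integer with $4^\ell\ge|S||Z|$. Then some EA protocol with $M$ noiseless classical messages has Choi operator at least $\tilde J/(32\ell)$.*

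*Proof of Proposition 3.* For $j=0,\dots,\lceil Cn\rceil$, let $\Pi_j$ project onto $j-1<\mathsf i\le j$. The operator $U\Pi_j/g$ satisfies the hypotheses of Lemma 4 with $M=\lceil e^j\rceil$, $\sigma\propto\mathsf d_Z^{-1}$ and $\ell=O(n)$.

Send the message of the resulting protocol with the code from (F2). The branch in which it is decoded correctly has Choi operator at least $e^{-o(n)}f_n(j)U\Pi_j/g$. All other branches are completely positive.

Finally, choose $j$ uniformly with shared randomness, and note that $f_n(j)\Pi_j\ge e^{-1}f_n(\mathsf i)\Pi_j$. ∎

For a covariant target, averaging a protocol does not increase its error. Propositions 2 and 3 therefore give the following.

**Theorem 5.** *Let the target be covariant under $\mathbb G$, with $\log(|S||Z|)\le Cn$. The least errors with $n$ calls to $\mathcal N$ satisfy*
$$
e^{-o(n)}g^{-1}\Delta(J,K)\le1-\epsilon^{\rm EA}\le1-\epsilon^{\rm NS}\le g^2\Delta(J,K).
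$$

We will apply this to tensor powers of $\mathcal T$, using two observations.

- On $m$ copies, any group containing the permutations $\mathfrak S_m$ has $g\le(m+1)^{|S|^2|Z|^2}$, by Schur–Weyl duality.
- On $L$ blocks with the group $\mathbb G^L$, the operator $U$ becomes $U^{\otimes L}$, the operator $\mathsf i$ becomes $\mathsf i_1+\dots+\mathsf i_L$, and $g$ becomes $g^L$.

Surplus copies of the target can always be discarded.

## 3 Strong Converse Exponent for General Channels

For arbitrary pairs of channels, $\Delta$ can collapse under tensor powers. For example, distinct unitary channels become perfectly distinguishable after finitely many copies. We show that this cannot happen when the second argument is $K$.

**Proposition 6 (Direct product bound).** *Let $\mathcal T$ be covariant under $\mathbb G$, and let $K$ be as in (7). Let $N$ be the least positive integer with $2^N\ge40(N+2)^2(|S||Z|)^5$. Then for every $L\ge1$,*
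$$
\Delta(J^{\otimes L},K^{\otimes L})\ge\frac18\left(\frac{\Delta(J,K)}{80\,g^4(N+2)^3}\right)^L.
$$

*Proof.* Write $\Delta=\Delta(J,K)$. Since $K\ge\mathsf d_Z^{-1}\ge J/(|S||Z|)$, we have $\Delta\ge1/(|S||Z|)$.

**Step 1: a cost function.** Write $K=\sum_b\kappa_bF_b$, where the $F_b$ are the joint spectral projections of the three dimension operators. For an invariant $q\ge0$ on $SZ$ and $t>0$, define an invariant operator on $S$ by
$$
A_t(q)=\sum_b\operatorname{tr}_Z\Big[F_bJ^{1/2}\,\frac{t^2\kappa_b}{q+t\kappa_b}\,J^{1/2}F_b\Big].
$$
For an invariant $\rho\ge0$ with spectral decomposition $\sum_{t>0}t\,\Pi_t$, put
$$
\Gamma(\rho,q)=\sum_t\operatorname{tr}[\Pi_tA_t(q)],\qquad q_\rho=J^{1/2}\rho J^{1/2}.
$$
We make the same definitions on $L$ copies, with the group $\mathbb G^L$, the operator $K^{\otimes L}$ and the product projections. Four properties hold.

(a) $A_t(q)$ is non-increasing in $q$, and $\lambda A_t\le A_{\lambda t}\le\lambda^2A_t$ for $\lambda\ge1$.

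(b) $\Gamma(\rho,q)\le\operatorname{tr}\rho$, and $\Gamma$ is convex in $\rho$. The bound follows from $t^2\kappa/(q+t\kappa)\le t$. For convexity, decompose $q$ spectrally. Then $\Gamma$ is a sum of terms $\operatorname{tr}[M\,\kappa\rho^2(u+\kappa\rho)^{-1}]$ with $M\ge0$ and $u\ge0$, and $x\mapsto\kappa x^2/(u+\kappa x)$ is operator convex.

(c) $\frac12\nu(\psi_\rho,\rho K)\le\Gamma(\rho,q_\rho)\le\nu(\psi_\rho,\rho K)$. Indeed, $\rho^{1/2}J^{1/2}(q_\rho+s)^{-1}J^{1/2}\rho^{1/2}=\psi_\rho(\psi_\rho+s)^{-1}$ for $s>0$, and $\rho$ commutes with every $F_b$. So $\Gamma(\rho,q_\rho)$ is the sum defining $\nu$, with $\min\{a,b\}$ replaced by $ab/(a+b)$.

(d) $A_{t_1\cdots t_L}(q^{\otimes L})\ge A_{t_1}(q)\otimes\dots\otimes A_{t_L}(q)$. This follows from $\prod_iu_i+\prod_it_i\kappa_i\le\prod_i(u_i+t_i\kappa_i)$, applied to the eigenvalues $u_i$ of $q$.

**Step 2: a fixed point.** Let $\tau_j=2^j/|S|$ for $0\le j\le N$. By Brouwer's theorem, there is an invariant $X>0$ with
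$$
X=\tau_0\mathbb 1+\sum_{j=0}^N\tau_jP_j,\qquad P_j=\big(\mathbb 1+\mathsf d_SA_{\tau_j}(q_X)\big)^{-1}.\tag{9}
$$
To see this, note that the right side maps the invariant operators between $0$ and $(\tau_0+\sum_j\tau_j)\mathbb 1$ continuously to themselves.

We first bound $\operatorname{tr}X$. Let $\Pi$ be an eigenprojection of $\mathsf d_SA_{\tau_j}(q_X)$ with eigenvalue $a$. There $\tau_jP_j$ has eigenvalue $t=\tau_j/(1+a)$, and (a) gives
$$
\operatorname{tr}[\Pi A_t(q_X)]\le\frac a{1+a}\operatorname{tr}[\Pi\,\mathsf d_S^{-1}].
$$
Hence $\Gamma(\tau_jP_j,q_X)\le g$. By (b), also $\Gamma(\tau_0\mathbb 1,q_X)\le1$.

The sum in (9) has $N+2$ terms, so convexity and (a) yield $\Gamma(X,q_X)\le(N+2)^2g$. On the other hand, (c) and (6) give $\Gamma(X,q_X)\ge\Delta\operatorname{tr}X/(20g^2)$. Therefore
$$
\operatorname{tr}X\le20g^3(N+2)^2/\Delta.\tag{10}
$$
By the choice of $N$, this implies $P_N\le X/\tau_N\le\frac12\mathbb 1$. Consequently $\mathsf d_SA_{\tau_N}(q_X)\ge\mathbb 1$.

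The $P_j$ decrease with $j$. Hence the operators
$$
M_0=\mathbb 1-P_0,\qquad M_j=P_{j-1}-P_j\quad(0<j<N),\qquad M_N=P_{N-1}
$$
form a POVM. Put $Y=\sum_j\tau_j^{-1}M_j$. Then
$$
\mathsf d_S^{-1}M_j\le A_{\tau_j}(q_X),\qquad Y^{-1}\le\sum_j\tau_jM_j\le2X.\tag{11}
$$
For $j<N$, the first inequality follows from $M_j\le\mathbb 1-P_j$. For $j=N$, it follows from $M_N\le\mathbb 1$. The bound on $Y^{-1}$ is the operator Jensen inequality for the inverse, followed by (9).

**Step 3: tensor powers.** Denote $L$-fold tensor powers by a bar. For $\mathbf j=(j_1,\dots,j_L)$, put $M_{\mathbf j}=\bigotimes_iM_{j_i}$ and $\tau_{\mathbf j}=\prod_i\tau_{j_i}$. By (11) and (d),
$$
\bar{\mathsf d}_S^{-1}M_{\mathbf j}\le A_{\tau_{\mathbf j}}(\bar q_X).
$$
Let $\rho=\sum_tt\,\Pi_t\ge0$ be invariant under $\mathbb G^L$. Lemma 1 gives
$$
\big\|\bar Y^{1/2}\rho\bar Y^{1/2}\big\|_\infty\le\sum_{t,\mathbf j}\frac t{\tau_{\mathbf j}}\operatorname{tr}\big[\Pi_t\bar{\mathsf d}_S^{-1}M_{\mathbf j}\big].
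$$
The terms with $\tau_{\mathbf j}\ge t$ sum to at most $g^L$, because the $M_{\mathbf j}$ form a POVM. Each term with $\tau_{\mathbf j}<t$ is at most $\operatorname{tr}[\Pi_tA_t(\bar q_X)]$, by (a). Using $\bar Y^{-1}\le2^L\bar X$, we obtain
$$
\rho\le2^L\big(g^L+(N+1)^L\,\Gamma(\rho,\bar q_X)\big)\bar X.\tag{12}
$$

Now let $\rho$ be an invariant state, and let $\lambda$ be the largest number with $\lambda\rho\le\bar X$. Then $\lambda\le(\operatorname{tr}X)^L$ and $q_{\lambda\rho}\le\bar q_X$.

Apply (12) to $\mu\lambda\rho$, where $\mu=2(2g)^L$. Since $\lambda$ is maximal, the scalar factor in (12) must be at least $\mu$. This gives the first inequality below, and (a) and (c) give the other two:
$$
\Big(\frac g{N+1}\Big)^L\le\Gamma(\mu\lambda\rho,\bar q_X)\le\mu^2\,\Gamma(\lambda\rho,q_{\lambda\rho})\le\mu^2\lambda\,\nu(\psi_\rho,\rho\bar K).
$$
Thus $\nu(\psi_\rho,\rho\bar K)\ge\frac14\big(4g(N+1)\operatorname{tr}X\big)^{-L}$ for every invariant state $\rho$. Combining this with (6) and (10) proves the claim. ∎

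For $m=\lceil rn\rceil$, let $K_n$ be the operator (7) for the group $\mathfrak S_m$, and put
$$
\Delta_n=\Delta(J^{\otimes m},K_n).
$$
The variables $\rho$ and $\Lambda$ of this semidefinite program can be taken permutation invariant. It therefore has polynomially many real variables.

**Theorem 7.** *For all channels $\mathcal N,\mathcal T$ and all $r>0$, the limits in (1) exist and (1) holds. The constant $c_0$ depends only on $r$, $|S|$ and $|Z|$.*

*Proof.* Fix $n$, and let $n'\to\infty$. Take $L=\lceil n'/n\rceil$, so that $mL\ge\lceil rn'\rceil$. Apply Theorem 5 with $n'$ calls to the target $\mathcal T^{\otimes mL}$ and the group $\mathfrak S_m^L$. The corresponding operator (7) is at least $e^{-nc(1)}K_n^{\otimes L}$, because
$$
f_{n'}\Big(\sum_ix_i\Big)\ge e^{-nc(1)}f_{nL}\Big(\sum_ix_i\Big)\ge e^{-nc(1)}\prod_if_n(x_i).
$$
In Proposition 6, both $g$ and $N$ are polynomial in $n$. Hence, for a suitable $c_0$,
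$$
\limsup_{n'\to\infty}-\frac1{n'}\log(1-\epsilon_{n'}^{\rm EA})\le\frac{c_0\log(n+1)-\log\Delta_n}n\qquad\text{for every }n.
$$
Conversely, Theorem 5 gives $\liminf_n-\frac1n\log(1-\epsilon_n^{\rm NS})\ge\liminf_n-\frac1n\log\Delta_n$. The right side is at least the infimum in (1). Since $\epsilon_n^{\rm NS}\le\epsilon_n^{\rm EA}$, all these quantities coincide. ∎

## 4 Strong Converse Exponent for Classical-Quantum and Covariant Channels

Call $\mathcal T$ *block covariant* if it is covariant under a compact group $G$ such that:

- $S=\bigoplus_xS_x$ is a sum of pairwise inequivalent irreducible representations;
- $J$ commutes with the projections $\Pi_x$ onto the $S_x$.

Classical-quantum channels are block covariant, with $G$ the diagonal unitaries acting trivially on $Z$. So are all channels covariant under an irreducible input representation, including depolarizing, Pauli and erasure channels.

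Let $\pi_x=\Pi_x/\operatorname{tr}\Pi_x$ and $\varphi_x=\psi_{\pi_x}$. We parametrize $0<\alpha<1<z$ by $0<u<s<1$, as follows:
$$
s=1-\frac\alpha z,\qquad u=\frac{1-\alpha}z,\qquad \frac1z=1-s+u,\qquad \beta=\frac s{s-u}=\frac{z-\alpha}{z-1}.
$$
The $\alpha$-$z$ divergence [25] gives the channel information
$$
I_{\alpha,z}(\mathcal T)=\frac1{\alpha-1}\log\max_\sigma\min_xQ_x(\sigma),\qquad Q_x(\sigma)=\operatorname{tr}\Big[\big(\varphi_x^{\frac{1-s}2}(\pi_x\otimes\sigma)^u\varphi_x^{\frac{1-s}2}\big)^z\Big].
$$
It lies between $0$ and $\log(|S||Z|)$. Each $Q_x$ is concave, since $z\le1/u$ [26]. The optimal $\sigma$ can therefore be chosen $G$-invariant. Write $E_*$ for the right side of (2).

### 4.1 Converse for the Strong Converse Exponent

**Proposition 8.** *For block covariant $\mathcal T$ and every $n$, we have $1-\epsilon_n^{\rm NS}\le e^{-nE_*}$.*

*Proof.* Let $m=\lceil rn\rceil$ and fix $s,u$. By the minimax theorem, there is a distribution $P$ with
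$$
\max_\sigma\sum_xP(x)Q_x(\sigma)=e^{(\alpha-1)I_{\alpha,z}(\mathcal T)}.
$$
Put $\rho=\sum_xP(x)\pi_x$, and use the input $\rho^{\otimes m}$. Let $\psi=\psi_\rho^{\otimes m}$, and let $\psi'$ be the output of the protocol. Let $\omega=\rho^{\otimes m}\otimes\sigma_m$, with $\sigma_m$ from (F1). The quantum Chernoff inequality [27] and Hölder's inequality give
$$
\operatorname{tr}[\psi\wedge\psi']\le\operatorname{tr}[\psi^{1-s}\psi'^s]\le\big\|\psi^{\frac{1-s}2}\omega^u\psi^{\frac{1-s}2}\big\|_z\ \big\|\omega^{-\frac u2}\psi'^s\omega^{-\frac u2}\big\|_{\beta/s}.
$$
By the Araki–Lieb–Thirring inequality, the second factor is at most $e^{uD_\beta(\psi'\|\omega)}\le e^{unI_\beta(\mathcal N)}$.

For the first factor, consider the completely positive map
$$
Y\mapsto\psi_\rho^{\frac{1-s}2}(\rho^u\otimes Y)\,\psi_\rho^{\frac{1-s}2}.
$$
Since $\psi_\rho=\bigoplus_xP(x)\varphi_x$, its $1/u\to z$ norm on positive operators is $e^{-uI_{\alpha,z}(\mathcal T)}$. For $q\ge p\ge1$, the $q\to p$ norms of completely positive maps are multiplicative [28]. The first factor is thus at most $e^{-umI_{\alpha,z}(\mathcal T)}$. Optimizing over $s$ and $u$ finishes the proof. ∎

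### 4.2 Achievability for the Strong Converse Exponent

**Proposition 9.** *For block covariant $\mathcal T$, we have $1-\epsilon_n^{\rm EA}\ge e^{-nE_*-o(n)}$.*

We need the following large deviation bound, which is proved in Appendix B.

**Lemma 10.** *Let $\mathcal A\subset\mathbb R^d$ be compact and convex, and let $\gamma$ be continuous and convex on $\mathcal A$. Let $Y_1,\dots,Y_L$ be finite-valued random vectors of norm at most $b$. Suppose that*
$$
\mathbb E\big[e^{-a\cdot Y_i}\mid Y_1,\dots,Y_{i-1}\big]\ge e^{-\Lambda(a)}
$$
*for all $i$ and all $a$ in a dense subset $\mathcal A_0\subset\mathcal A$. Then*
$$
-\log\mathbb E\Big[\min_{a\in\mathcal A}e^{L\gamma(a)-a\cdot\sum_iY_i}\Big]\le L\sup_{a\in\mathcal A_0}\{\Lambda(a)-\gamma(a)\}+b\sqrt L\,\max_{a\in\mathcal A}\|a\|.
$$

*Proof of Proposition 9.* Fix a block length $k$, and let $L=\lceil rn/k\rceil$. Let $\mathbb G_k=G^k\rtimes\mathfrak S_k$, with parameter $g_k$. We apply Theorem 5 to $\mathcal T^{\otimes kL}$ and the group $\mathbb G_k^L$.

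The irreducible subspaces of $S^{\otimes k}$ are pairwise inequivalent and are indexed by the types $P$ of the strings $x^k$. Let $\pi_P$ be their maximally mixed states. Every invariant input is a mixture of products $\rho=\pi_{P_1}\otimes\dots\otimes\pi_{P_L}$. Both $J^{\otimes kL}$ and $K$ commute with the supports of these products, so it suffices to consider one product. On its support, $\rho K=\mathsf d_{SZ}^{-1}f_n(\mathsf i)$.

In one block, let $\psi$ be the output on $\pi_P$. Choose a common eigenbasis $\{|a\rangle\}$ of $\psi$ and $\mathsf d_{SZ}$. Choose also a common eigenbasis $\{|b\rangle\}$ of the three dimension operators. Draw $(a,b)$ with probability $\langle a|\psi|a\rangle|\langle a|b\rangle|^2$, and set
$$
w=\log\langle a|\psi\,\mathsf d_{SZ}|a\rangle,\qquad y=\langle b|\mathsf i|b\rangle.
$$
With independent draws in the $L$ blocks,
$$
\nu(\psi_\rho,\rho K)=\mathbb E\min\Big\{1,\,f_n\big(\textstyle\sum_iy_i\big)e^{-\sum_iw_i}\Big\}=\mathbb E\min_{0\le u\le s\le1}e^{ns\,c(u/s)-s\sum_iw_i-u\sum_iy_i}.
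$$
The function $s\,c(u/s)$ is convex, and it equals $uI_\beta(\mathcal N)$.

To bound the moments in one block, put $B=\psi^{\frac{1-s}2}(\pi_P\otimes\mathsf d_Z^{-1})^u\psi^{\frac{1-s}2}$. This operator is invariant, so Lemma 1 gives
$$
\mathbb E\,e^{-sw-uy}=\operatorname{tr}\big[\mathsf d_{SZ}^{1/z-1}B\big]\ge g_k^{-1}\|B\|_z.
$$
For the optimal $G$-invariant $\sigma$, we have $\mathsf d_Z^{-1}\ge\sigma^{\otimes k}$. Hence $\|B\|_z^z\ge\prod_xQ_x(\sigma)^{kP(x)}$, and so
$$
\mathbb E\,e^{-sw-uy}\ge g_k^{-1}e^{-kuI_{\alpha,z}(\mathcal T)}.
$$
Lemma 10, Eq. (6) and Theorem 5 now give
$$
-\log(1-\epsilon_n^{\rm EA})\le nE_*+2L\log g_k+o(n).
$$
Divide by $n$, let $n\to\infty$, and then let $k\to\infty$. ∎

Propositions 8 and 9 together determine the exponent.

**Theorem 11.** *For every channel $\mathcal N$, every block covariant $\mathcal T$ and every $r>0$, formula (2) holds.*

**Remark.** For fixed $u$, Hölder's inequality gives $I_{\alpha,z}\le I_{1-u,1}$, with equality in the limit $z\downarrow1$. So for a noiseless resource of rate $R$ and $r=1$, formula (2) becomes
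$$
E_\diamond=\sup_{0<\alpha<1}(1-\alpha)\big(I_{\alpha,1}(\mathcal T)-R\big).
$$
This is the formula of [4] with the Petz information. Orders $z>1$ are needed only when the resource is noisy.

## 5 Strong Converse Exponent for Multiplicity-Free Channels

Call $\mathcal T$ *multiplicity-free* if it has a Stinespring isometry $V:S\to ZF$ that intertwines representations of a compact group $G$, and each of $S,Z,F$ is a sum of pairwise inequivalent irreducible representations. Classical channels and Pauli channels have this property. So does amplitude damping, with $G=U(1)$, although it is not block covariant for this group.

Label the irreducible summands of $S,Z,F$ by $x,y,e$, with dimensions $d_x,d_y,d_e$. Put
$$
W(y,e|x)=\operatorname{tr}[(\Pi_y\otimes\Pi_e)V\pi_xV^\dagger].
$$
Below, $p$ and $p'$ range over distributions of $(x,y,e)$ supported where $W>0$. Their marginals are denoted $p_S,p_Z,p_F$. Define
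$$
D(p)=D(p\|p_S\cdot W),\qquad \iota(p)=H(p_S)+H(p_Z)-H(p_F)+\mathbb E_p\log\frac{d_xd_y}{d_e},\qquad \eta(p)=\frac{E_{\mathcal N}(r\,\iota(p))}r.
$$

**Theorem 12.** *For every channel $\mathcal N$, every multiplicity-free $\mathcal T$ and every $r>0$, the equations*
$$
\begin{aligned}
v(P)&=\min_{p:\,p_S=P}\max\Big\{D(p),\ \tfrac12\big[D(p)+\eta(p)+u(p_F)\big]\Big\},\\
u(Q)&=\max_{p':\,p'_F=Q}\big[v(p'_S)-D(p')\big]
\end{aligned}\tag{13}
$$
*have a unique continuous solution, and $E_\diamond=r\max_Pv(P)$.*

*Proof.* Changing one marginal of $p$, while keeping the conditional distribution, moves $p$ by the same $\ell_1$ distance. Hence the right sides of (13) preserve continuity. Together they define a $\frac12$-contraction on $v$ in the supremum norm, which gives existence and uniqueness.

Let $m=\lceil rn\rceil$, and apply Theorem 5 with the group $G^m\rtimes\mathfrak S_m$. The spaces $S^{\otimes m},Z^{\otimes m},F^{\otimes m}$ remain multiplicity-free. Their irreducible subspaces are indexed by types $P,P',Q$, with dimensions $d_P,d_{P'},d_Q$. An invariant $\rho\ge0$ has the form $\sum_P\rho_P\pi_P$.

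Let $W^m(P',Q|P)$ be the probability that $W^{\otimes m}$ produces the types $P'$ and $Q$ from a string of type $P$. The environment state is invariant, so it equals $\sum_Qq_Q\pi_Q$ with
$$
q_Q=\sum_{P,P'}\rho_PW^m(P',Q|P).
$$
By the Schmidt decomposition, $\psi_\rho=\sum_Q\psi_Q$. Here $\psi_Q$ has the single nonzero eigenvalue $q_Q/d_Q$ and is supported where $\mathsf d_{SZ}=d_Q$. Its weight on $\Pi_P\otimes\Pi_{P'}$ is $\rho_PW^m(P',Q|P)$. Therefore
$$
\nu(\psi_\rho,\rho K)=\sum_{P,P',Q}\rho_PW^m(P',Q|P)\min\Big\{1,\ \frac{\rho_P}{q_Q}f_n\Big(\log\frac{d_Pd_{P'}}{d_Q}\Big)\Big\}.
$$
By the method of types, this equals, up to a polynomial factor,
$$
\max_{p\text{ a joint type}}\ \rho_{p_S}\exp(-mD(p))\,\min\Big\{1,\ \frac{\rho_{p_S}\exp(-m\eta(p))}{q_{p_F}}\Big\}.\tag{14}
$$
If one marginal of $p$ is a type, then $p$ can be rounded to a joint type within distance $O(1/m)$, keeping that marginal and without enlarging the support. By uniform continuity, all the errors $o(m)$ below are uniform.

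*Converse.* Take the unnormalized input $\rho_P=\exp(mv(P))$. Then $q_Q=\exp(mu(Q)+o(m))$. The term for $p$ in (14) has exponent
$$
\min\big\{v(p_S)-D(p),\ 2v(p_S)-D(p)-\eta(p)-u(p_F)\big\}.\tag{15}
$$
By (13), this is at most zero for every $p$. Normalizing $\rho$ and using (6), we get $\Delta\le\exp(-m\max v+o(m))$.

*Achievability.* Take any invariant state. Multiply it by the largest $\lambda$ for which the resulting weights satisfy $\rho_P\le\exp(mv(P))$ for all types $P$. Then
$$
\lambda\le\exp(m\max v+o(m)),\qquad q_Q\le\exp(mu(Q)+o(m)),
$$
and $\rho_P=\exp(mv(P))$ for at least one type $P$. For that $P$, choose a minimizer $p$ in (13). It makes (15) equal to zero, so (14) is at least $\exp(-o(m))$. Dividing by $\lambda$ and using (6) gives $\Delta\ge\exp(-m\max v-o(m))$.

Theorem 5 completes the proof. ∎

**Remark.** For a classical channel, the environment records both $x$ and $y$. Then $u(p_F)=v(p_S)-D(p)$, and (13) reduces to $v(P)=\min_p\max\{D(p),\eta(p)\}$. For amplitude damping, several input types lead to the same environment type, and $u$ couples them. Equation (13) plays the role of (9) at the level of exponents.

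## 6 Strong Converse Exponent in Purified Distance

Let $F(A,B)=\|A^{1/2}B^{1/2}\|_1^2$. Let $F_n$ be the best worst-case fidelity for converting $\mathcal N^{\otimes n}$ into $\mathcal T^{\otimes\lceil rn\rceil}$.

**Theorem 13.** *For all $\mathcal N$, $\mathcal T$ and $r>0$, with either EA or NS protocols, $-\frac1n\log F_n$ converges to $E_F$ in (4). Moreover, $\frac12E_F\le E_\diamond\le E_F$.*

*Proof.* Write $\alpha=1/(1+\theta)$ and $\beta=1/(1-\theta)$. Hölder's inequality gives
$$
F(\psi,\psi')\le e^{-\theta D_\alpha(\psi\|\omega)+\theta D_\beta(\psi'\|\omega)}.
$$
Take $\omega=\rho\otimes\sigma$, with $\sigma$ from (F1) and $\rho$ attaining $I_\alpha(\mathcal T^{\otimes\lceil rn\rceil})$. Additivity then gives $F_n\le e^{-nE_F}$.

For achievability, apply Proposition 3 to $L=\lceil rn/k\rceil$ blocks of length $k$. The group is $\mathfrak S_k^L$, with $g=g_k^L$. Write $J_k=J^{\otimes k}$ and $\bar J=J_k^{\otimes L}$. The root fidelity $\|\bar J^{1/2}\rho K^{1/2}\|_1$ is convex in $\rho$, so the worst input is invariant. For such $\rho$, Lemma 1 gives
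$$
F(\psi_\rho,\rho K)=\big\|K^{1/2}\rho\bar J\rho K^{1/2}\big\|_{1/2}\ge g^{-1}\operatorname{tr}[\bar J\rho^2\mathsf d_Sf_n(\mathsf i)]\ge g^{-2}\operatorname{tr}[\bar J\tau f_n(\mathsf i)].\tag{16}
$$
Here $\tau$ is the state proportional to $\rho^2\mathsf d_S$. We used $\operatorname{tr}[\rho^2\mathsf d_S]\ge1/g$, which follows from Cauchy–Schwarz.

In one block, let $\Pi_y$ be the eigenprojections of $\mathsf i$. Let $M_y$ be $\operatorname{tr}_Z[J_k\Pi_y]$ pinched by the eigenprojections of $\mathsf d_S$. Each $M_y$ is positive, because $J_k$ commutes with $\mathsf d_{SZ}$ and the projections of $\mathsf d_Z$ can be moved cyclically under $\operatorname{tr}_Z$. Also $\sum_yM_y=\mathbb 1$.

The last trace in (16) is therefore $\mathbb E f_n(\sum_iy_i)$, where the $y_i$ are obtained by measuring this POVM on each block of $\tau$. Given the earlier outcomes, $y_i$ has distribution $\operatorname{tr}[\rho'M_y]$ for some state $\rho'$. We may take $\rho'$ invariant, since the $M_y$ are.

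Write $\rho'\mathsf d_S^{-\theta}=\kappa\,\xi^{1+\theta}$ with $\xi$ a state. Lemma 1 gives $\kappa\ge1/g_k$. Choose $\sigma$ minimizing $D_\alpha(\psi_\xi\|\xi\otimes\sigma)$. By convexity it can be taken invariant, so $\sigma\le\mathsf d_Z^{-1}$. Lemma 1, Eq. (5) and additivity give
$$
\begin{aligned}
\sum_ye^{-\theta y}\operatorname{tr}[\rho'M_y]&=\operatorname{tr}\big[\mathsf d_{SZ}^\theta J_k^{1/2}(\rho'\mathsf d_S^{-\theta}\otimes\mathsf d_Z^{-\theta})J_k^{1/2}\big]\\
&\ge g_k^{-3}\big\|J_k^{1/2}(\xi^{1+\theta}\otimes\sigma^\theta)J_k^{1/2}\big\|_\alpha\ge g_k^{-3}e^{-k\theta I_\alpha(\mathcal T)}.
\end{aligned}
$$
Lemma 10, with $\mathcal A=[0,1]$ and $\gamma=nc/L$, now yields $-\log F_n\le nE_F+6L\log g_k+o(n)$. Let $n\to\infty$ and then $k\to\infty$.

The comparison with $E_\diamond$ follows from the Fuchs–van de Graaf inequalities, which give $\frac12F\le\operatorname{tr}[\psi\wedge\psi']\le\sqrt F$. ∎

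## 7 Conclusion

We have shown that the strong converse exponent of quantum channel interconversion in diamond distance always exists. It is attained with entanglement alone, by a protocol that separates simulation from coding. Neither non-signaling correlations nor feedback improves it.

The exponent has a single-letter form for block covariant and multiplicity-free targets. For other targets our exact formula is multi-letter: (1) approximates the exponent from above, and (4) determines it within a factor of two. We have not obtained a rate of convergence for (1), nor a single-letter extension of (13) to all channels. The error exponent of interconversion below capacity is not addressed here.

## References

1. C. H. Bennett, P. W. Shor, J. A. Smolin, A. V. Thapliyal, IEEE Trans. Inf. Theory 48 (2002).
2. C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, A. Winter, IEEE Trans. Inf. Theory 60 (2014).
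3. M. Berta, M. Christandl, R. Renner, Commun. Math. Phys. 306 (2011).
4. A. Oufkir, M. X. Cao, H.-C. Cheng, M. Berta, *Exponents for shared randomness-assisted channel simulation*, arXiv:2410.07051.
5. A. Oufkir, Y. Yao, M. Berta, *Strong converse exponent of channel interconversion*, arXiv:2509.15200.
6. K. Li, Q. Xu, arXiv:2603.16722.
7. M. K. Gupta, M. M. Wilde, Commun. Math. Phys. 334 (2015).
8. K. Li, Y. Yao, *Strong converse exponent for entanglement-assisted communication*, arXiv:2209.00555.
9. M. Berta, H.-C. Cheng, R. Rubboli, M. Tomamichel, arXiv:2608.27202.
10. H.-C. Cheng, L. Gao, S.-B. Li, H. Qiu, arXiv:2611.34468.
11. K. Li, Y. Yao, IEEE Trans. Inf. Theory 71 (2025).
12. A. Oufkir, M. Berta, *Channel dichotomies*, arXiv:2610.41858.
13. H.-C. Cheng, M. Berta, arXiv:2607.15151.
14. A. Oufkir, O. Fawzi, M. Berta, *Optimality of meta-converse for channel simulation*, arXiv:2410.08140.
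15. S. Ishizaka, T. Hiroshima, Phys. Rev. Lett. 101 (2008).
16. A. Anshu, V. K. Devabathini, R. Jain, Phys. Rev. Lett. 119 (2017).
17. M. Hayashi, *Universal coding for classical-quantum channel*, Commun. Math. Phys. 289 (2009).
18. M. Christandl, R. König, R. Renner, Phys. Rev. Lett. 102 (2009).
19. I. Csiszár, J. Körner, IEEE Trans. Inf. Theory 28 (1982).
20. T. Cooney, M. Mosonyi, M. M. Wilde, Commun. Math. Phys. 344 (2016).
21. M. Hayashi, M. Tomamichel, J. Math. Phys. 57 (2016).
22. M. Nussbaum, A. Szkoła, Ann. Statist. 37 (2009).
23. K. Li, *Discriminating quantum states: the multiple Chernoff distance*, Ann. Statist. 44 (2016).
24. M. M. Wilde, M. Berta, C. Hirche, E. Kaur, Lett. Math. Phys. 110 (2020).
25. K. M. R. Audenaert, N. Datta, J. Math. Phys. 56 (2015).
26. F. Hiai, *Concavity of certain matrix trace and norm functions*, Linear Algebra Appl. 439 (2013).
27. K. M. R. Audenaert et al., Phys. Rev. Lett. 98 (2007).
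28. I. Devetak, M. Junge, C. King, M. B. Ruskai, Commun. Math. Phys. 266 (2006).

## Appendix A. Proof of Lemma 4

Let $\tilde{\mathcal T}$ be the map with Choi operator $\tilde J$. The parties share $M$ copies of $|\sigma\rangle=\sum_z|z\rangle_{Z'}\otimes\sigma^{1/2}|z\rangle_Z$, called ports. Let $W$ be the isometry that appends the ports to $S$. Define
$$
\Lambda=\frac1M\big(\sigma^{-1/2}\tilde J\sigma^{-1/2}\big)^{\mathsf T}\quad\text{on }SZ'.
$$
Then $0\le\Lambda\le\mathbb 1$, and $\operatorname{tr}_{SZ'}[\Lambda(X\otimes|\sigma\rangle\langle\sigma|)]=\tilde{\mathcal T}(X)/M$ for all $X$.

Let $\Lambda_i$ be $\Lambda$ acting on $SZ_i'$, and put $H=\sum_i\Lambda_i$. If $E_i$ projects port $i$ onto $|\sigma\rangle$, then $E_i\Lambda_iE_i\le E_i/M$.

Let $\mathcal H_j$ be the span of the vectors in which at most $j$ ports are orthogonal to $|\sigma\rangle$ and the others are in the state $|\sigma\rangle$. For a unit vector $\phi\in\mathcal H_j$,
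$$
\langle\phi|H|\phi\rangle\le2\sum_i\|\Lambda_i^{1/2}E_i\phi\|^2+2\sum_i\|(\mathbb 1-E_i)\phi\|^2\le2+2j.
$$
Moreover, $H$ maps $\mathcal H_{j-1}$ into $\mathcal H_j$, and $W$ maps into $\mathcal H_0$. It follows that
$$
\|H^\ell W\|_\infty\le\prod_{j=1}^\ell(2+2j)\le(4\ell)^\ell.
$$

Let $\Pi$ be the spectral projection of $H$ onto $[0,8\ell]$. Alice measures the operators $\Pi\Lambda_i\Pi/(8\ell)$, whose sum is at most $\mathbb 1$, and sends $i$. On the remaining outcome she sends any message. With probability $\frac12$ each, Bob outputs port $i$ or the maximally mixed state.

For an operator $Y$ on Alice's systems, let $J_Y$ be the Choi operator of the map
$$
X\mapsto\frac1{8\ell}\sum_i\operatorname{tr}_{\text{all but }Z_i}\big[\Lambda_iYWXW^\dagger Y^\dagger\big].
$$
The protocol has Choi operator at least $\frac12(J_\Pi+\mathbb 1/|Z|)$. Since $Y\mapsto J_Y$ is a positive quadratic form,
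$$
\tilde J/(8\ell)=J_{\mathbb 1}\le2J_\Pi+2J_{\mathbb 1-\Pi}.
$$
Finally, $(\mathbb 1-\Pi)H/(8\ell)\le(H/8\ell)^{2\ell}$, so
$$
\operatorname{tr}J_{\mathbb 1-\Pi}\le|S|\,\|(H/8\ell)^\ell W\|_\infty^2\le|S|\,4^{-\ell}\le1/|Z|.
$$
Hence $\tilde J\le16\ell(J_\Pi+\mathbb 1/|Z|)$, which proves the lemma. ∎

## Appendix B. Proof of Lemma 10

Let $\Phi(y)=\max_{a\in\mathcal A}\{a\cdot y-\gamma(a)\}$. This function is convex and Lipschitz with constant $\max_a\|a\|$. For each history, let $p$ be the conditional law of the next variable $Y$. The minimax theorem and the Gibbs variational formula give
$$
\min_{p'}\big\{D(p'\|p)+\Phi(\mathbb E_{p'}Y)\big\}=\max_{a\in\mathcal A}\big\{-\log\mathbb E_pe^{-a\cdot Y}-\gamma(a)\big\}\le\sup_{\mathcal A_0}(\Lambda-\gamma).\tag{17}
$$
The inequality uses continuity in $a$.

Let $\mathbb P'$ be the process whose conditional laws are these minimizers, and let $\mu_i$ be its conditional means. Write $\bar Y$ and $\bar\mu$ for the averages over $i$. By Jensen's inequality,
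$$
-\log\mathbb E\,e^{-L\Phi(\bar Y)}\le D(\mathbb P'\|\mathbb P)+L\,\mathbb E'\Phi(\bar Y).
$$
Martingale differences are orthogonal, so $\mathbb E'\|\bar Y-\bar\mu\|\le b/\sqrt L$. Convexity gives $L\Phi(\bar\mu)\le\sum_i\Phi(\mu_i)$. The chain rule for relative entropy and (17) complete the proof. ∎

## Appendix C. Convexity of $c$

Let $J_k$ be the Choi operator of $\mathcal N^{\otimes k}$. Form $U$, $\mathsf i$ and $g_k$ for the group $\mathfrak S_k$ acting on its input and output. The function
$$
h_k(\theta)=\log\big\|J_k^{1/2}U^{-1}e^{\theta\mathsf i}J_k^{1/2}\big\|_\infty
$$
is convex, because it is a maximum of logarithms of positive sums of exponentials in $\theta$. Inequality (8), applied to $\mathcal N^{\otimes k}$, gives $h_k(\theta)\le kc(\theta)+\log g_k$.

For the reverse bound, let $\rho$ be the $k$-th tensor power of an optimal input for $I_\beta(\mathcal N)$. Let $\sigma$ be proportional to the inverse dimension operator of the output. Additivity on product states shows that the norm in (5) is at least $e^{kc(\theta)}$. By Lemma 1, the same norm is at most $g_ke^{h_k(\theta)}$.

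Thus $c=\lim_kh_k/k$ on $(0,1)$. So $c$ is convex there, and on $[0,1]$ by continuity. ∎
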